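\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Conv}{\mathop{\mbox{\LARGE$\ast$}}}

\title[Ergodic averages with prescribed digit sum]{Multiple ergodic averages along integers with a prescribed sum of digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove norm convergence and multiple recurrence for polynomial ergodic averages in nilpotent groups, taken along the integers below $N$ whose digit sum has a prescribed value proportional to $\log N$. These sets can have fewer than $N^\varepsilon$ elements. Convergence fails for positive digit sums of size $o(\log N)$. Almost everywhere convergence is left open.
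\end{abstract}

\maketitle

\section{Introduction}

Fix a base $b\ge2$, let $s(n)$ be the sum of the digits of $n$ in this base, and put
\[
V(N,k):=\{n\in\Z:\ 0\le n<N,\ s(n)=k\}.
\]
Our main result is a mean ergodic theorem along these sets.

\begin{theorem}\label{thm:main}
Let $T_1,\dots,T_l$ be invertible measure preserving transformations of a probability space $(X,\mu)$ that generate a nilpotent group. Given integer valued polynomials $p_{i,j}$ and functions $f_1,\dots,f_d\in L^\infty(X)$, define
\begin{equation}\label{eq:A}
A(n)(x):=\prod_{i=1}^d f_i(g_i(n)x),\qquad g_i(n):=T_1^{p_{i,1}(n)}\cdots T_l^{p_{i,l}(n)}.
\end{equation}
Let $0<\theta<b-1$, and let $k_N$ be integers in a fixed residue class $a$ modulo $b-1$ with $k_N/\log_bN\to\theta$. Then the averages
\begin{equation}\label{eq:main}
\frac1{|V(N,k_N)|}\sum_{n\in V(N,k_N)}A(n)
\end{equation}
converge in $L^2(X)$. The limit depends on $(k_N)$ only through $\theta$ and $a$.
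\end{theorem}

A formula for the limit is given in \eqref{eq:limit}. The congruence condition, which is void for $b=2$, is needed because $s(n)\equiv n$ modulo $b-1$. We show in Section~\ref{sec:main} that the limit does in general depend on $\theta$, and that the theorem fails at $\theta=0$ already for circle rotations.

For averages over intervals, norm convergence is due to Host and Kra \cite{HK} and Ziegler \cite{Zi} for powers of one transformation, to Tao \cite{Tao} for commuting transformations, and to Walsh \cite{Wa} in the generality of \eqref{eq:A}. It is a basic problem to decide which thin sets of integers can replace the intervals. The primes were treated in \cite{WZ} and \cite{FHK}. For linear and polynomial patterns along IP sets with rational spectrum, see \cite{KS} and \cite{HS}. Further references are in the survey \cite{Ku}.

Mauduit and S\'ark\"ozy \cite{MS} studied the arithmetic of the sets $V(N,k)$, in particular their distribution in residue classes. Equidistribution of $n\alpha$ modulo one was proven by Fouvry and Mauduit \cite{FM} for digit sums near the mean, and by Drmota and Mauduit \cite{DM} under affine restrictions on the digit counts. Through the spectral theorem, results of this kind correspond to one function and a linear iterate. For several functions, the closest earlier results are Gowers norm estimates for bounded digital sequences \cite{Ko}, \cite{FK}. They are suited to dense sets, such as those defined by a congruence on $s(n)$. We know of no earlier convergence theorem for \eqref{eq:main} with $\theta\ne(b-1)/2$ and more than one function, even for $f_1(T^nx)f_2(T^{2n}x)$.

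The difficulty is that $|V(N,k_N)|=N^{h(\theta)+o(1)}$, where $h(\theta)<1$ unless $\theta=(b-1)/2$, and $h(\theta)\to0$ at both ends of the range. These sets are far from translation invariant. Once $h(\theta)<1/2$, even the $U^2$ norms of their normalized indicator functions grow like a power of $N$.

The formula for the limit also gives a version of Leibman's multiple recurrence theorem \cite{Le}.

\begin{theorem}\label{thm:rec}
In the setting of Theorem~\ref{thm:main}, assume that all $p_{i,j}(0)$ vanish and that $b-1$ divides every $k_N$. If $\mu(E)>0$, then
\[
\lim_{N\to\infty}\frac1{|V(N,k_N)|}\sum_{n\in V(N,k_N)}\mu\big(E\cap g_1(n)^{-1}E\cap\dots\cap g_d(n)^{-1}E\big)>0.
\]
\end{theorem}

For example, let $P_1,\dots,P_d$ be integer polynomials without constant term. By Furstenberg's correspondence principle, every set of integers of positive upper Banach density contains a pattern $x,x+P_1(n),\dots,x+P_d(n)$ for a proportion of the $n\in V(N,k_N)$ that stays bounded away from zero for large $N$.

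The heart of the paper is the corresponding statement for independent digits. For a probability vector $p$ on $\{0,\dots,b-1\}$, let $\nu_J=\nu_J^p$ be the law of $\sum_{0\le j<J}\xi_jb^j$, where the $\xi_j$ are independent with law $p$.

\begin{theorem}\label{thm:bern}
Assume that all entries of $p$ are positive, and let $A$ be as in \eqref{eq:A}. Then $\sum_n\nu_J(n)A(n)$ converges in $L^2(X)$ as $J\to\infty$.
\end{theorem}

We now describe the proof. Figure~\ref{fig:tree} shows how its parts depend on each other.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[every node/.style={draw,rectangle,align=center,font=\small}]
\node (T) at (0,0) {Theorems \ref{thm:main}, \ref{thm:rec}\\ Section \ref{sec:main}};
\node (O) at (-4.4,-1.7) {Prop.~\ref{prop:order}, Sect.~\ref{sec:profile}\\ finite order};
\node (B) at (0,-1.7) {Prop.~\ref{prop:bern}, Sect.~\ref{sec:bern}\\ independent digits};
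\node (W) at (4.4,-1.7) {Prop.~\ref{prop:twist}, Sect.~\ref{sec:cs}\\ digit sum twist};
\node (P) at (-4.4,-3.4) {Prop.~\ref{prop:profile}, Sect.~\ref{sec:profile}\\ profile};
\node (X) at (0,-3.4) {Prop.~\ref{prop:exchange}, Sect.~\ref{sec:exchange}\\ exchange};
\node (I) at (4.4,-3.4) {Prop.~\ref{prop:laws}, Sect.~\ref{sec:laws}\\ intermediate laws};
\node (R) at (0,-5.1) {Prop.~\ref{prop:riesz}, Sect.~\ref{sec:cs}\\ complex Riesz products};
\draw[->] (O)--(T); \draw[->] (B)--(T); \draw[->] (W)--(T);
\draw[->] (P)--(B); \draw[->] (X)--(B); \draw[->] (I)--(B);
\draw[->] (R)--(X);
\end{tikzpicture}
\caption{Dependence of the propositions}\label{fig:tree}
\end{figure}

The plan is to replace a long run of biased digits by uniformly distributed ones. This produces an average over a long arithmetic progression, which can be evaluated. The old and the new measure are nearly singular to each other, so the replacement has to be justified by cancellation.

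The cancellation comes from Proposition~\ref{prop:riesz}. It bounds the pairing of a correlation sequence with a product of small complex perturbations, each having many vanishing moments. The bound is one, whatever the number of factors, although the total mass of the product may be exponentially large. The proof is an iterated Cauchy--Schwarz inequality in which the diagonal terms combine to a probability density.

It follows that the average is a bounded holomorphic function of the laws of the digit blocks, as long as we keep their low moments fixed. Proposition~\ref{prop:exchange} concludes that, among many disjoint groups of blocks, there is one in which all laws can be changed at small cost. The number of groups required does not depend on their sizes.

Biased and uniform digits have different moments, so this does not apply to them directly. Proposition~\ref{prop:laws} connects them by two moment preserving changes, which pair up the blocks in two staggered ways. Only the two blocks at the ends of the run retain the discrepancy. This leads to Theorem~\ref{thm:bern}. Fourier inversion in the digit sum, with the Gaussian decay of Proposition~\ref{prop:twist}, then gives Theorem~\ref{thm:main}.

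Section~\ref{sec:props} contains the definitions and statements. Each later section can be read on its own after it.

\section{Propositions on correlation sequences}\label{sec:props}

We write $e(x)=e^{2\pi ix}$, and $\|x\|_{\R/\Z}$ is the distance from $x$ to the integers. The symbol $\E$ denotes a uniform average over a finite set. The ring of $b$-adic integers is $\Z_b=\varprojlim\Z/b^j\Z$, and $\nu=\nu^p$ is the law of $\sum_{j\ge0}\xi_jb^j$ in $\Z_b$.

Measures on $\Z$ are complex and finitely supported. For such a measure $\sigma$ and a scalar or vector valued sequence $A$, put $\sigma[A]:=\sum_n\sigma(n)A(n)$. Let $S_h\sigma$ be the image of $\sigma$ under multiplication by the integer $h$.

We define classes $\CC_K(\Z^D)$ of sequences on $\Z^D$ by recursion. The class $\CC_0$ consists of the constants of modulus at most one. A sequence belongs to $\CC_{K+1}$ if it has the form
\begin{equation}\label{eq:rep}
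c(n)=\langle v(n),f\rangle,
\end{equation}
where $f$ and all $v(n)$ lie in the unit ball of a Hilbert space, and $n\mapsto\langle v(n),v(n+m)\rangle$ belongs to $\CC_K$ for every $m\in\Z^D$. This is a way to record that $K$ van der Corput steps suffice. Compare the anti-uniform sequences of \cite{Fr}.

\begin{lemma}\label{lem:class}
The class $\CC_K$ is convex, compact under pointwise convergence, contained in $\CC_{K+1}$, and stable under multiplication by constants of modulus at most one. Composition with an affine map $\Z^{D'}\to\Z^D$ sends $\CC_K(\Z^D)$ into $\CC_K(\Z^{D'})$. For $K\ge1$, the class is stable under multiplication by characters.
\end{lemma}

\begin{proof}
All claims follow by induction on $K$. For convexity, use $v=\sqrt t\,v_1\oplus\sqrt{1-t}\,v_2$ and the same combination of $f_1,f_2$. For compactness, given representations $(v_i,f_i)$, pass to a subsequence along which the Gram matrices of these countable families converge entrywise. The limit is positive semidefinite, so it is again a Gram matrix. A constant $c$ lies in $\CC_1$ with $v(n)=c$ and $f=1$, and the other inclusions follow. Constant factors are absorbed into $f$. Affine maps and characters are absorbed into $v$.
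\end{proof}

Let $K\ge2$. We say that a sequence $A$ from $\Z$ to a Hilbert space has \emph{order} $K$ if
\[
(n,n')\mapsto\langle A(n),A(n')\rangle
\]
belongs to $\CC_{K-1}(\Z^2)$. By Lemma~\ref{lem:class}, the sequences $A(n+t)$ and $e(\alpha n)A(n)$ then have order $K$ as well. Restricting to the lines $n'=n+m$ shows that
\begin{equation}\label{eq:weak}
\langle A(\cdot),f\rangle\in\CC_K(\Z)\qquad\text{whenever }\|f\|\le1.
\end{equation}
The first proposition is all that the proof of convergence needs to know about measure preserving systems.

\begin{proposition}[finite order; proved in Section~\ref{sec:profile}]\label{prop:order}
If $\|f_i\|_\infty\le1$ for all $i$, then the sequence $A:\Z\to L^2(X)$ in \eqref{eq:A} has finite order.
\end{proposition}

The next proposition evaluates averages along progressions whose difference is a power of $b$. For \eqref{eq:A}, the existence of each $L_j$ is a case of Walsh's theorem. We also need their uniform convergence.

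\begin{proposition}[profile; proved in Section~\ref{sec:profile}]\label{prop:profile}
Let $A$ have finite order. For every $j\ge0$ there is a function $L_j$ on $\Z/b^j\Z$ such that
\[
\big\|\E_{u\in I}A(r+b^ju)-L_j(r)\big\|\to0
\]
as the length of the interval $I$ tends to infinity, uniformly in its position and in $r\in\Z$. Viewed as functions on $\Z_b$, the $L_j$ converge uniformly to a continuous function $L$.
\end{proposition}

We call $L$ the \emph{profile} of $A$. Theorem~\ref{thm:bern} follows from Proposition~\ref{prop:order} and the case $t=0$ of the next statement.

\begin{proposition}[independent digits; proved in Section~\ref{sec:bern}]\label{prop:bern}
Let $A$ have finite order and profile $L$, and let all entries of $p$ be positive. Then
\[
\lim_{J\to\infty}\ \sup_{t\in\Z}\Big\|\sum_n\nu_J(n)A(n+t)-\int_{\Z_b}L(r+t)\,d\nu(r)\Big\|=0.
\]
\end{proposition}

Propositions~\ref{prop:profile} and~\ref{prop:bern} extend by linearity to finite linear combinations of sequences of finite order. To fix the digit sum, we use the following estimate.

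\begin{proposition}[digit sum twist; proved in Section~\ref{sec:cs}]\label{prop:twist}
Given $K\ge1$ and $p_*>0$, there are $C,\eta>0$ with the following property. If all entries of $p$ are at least $p_*$, then for all $c\in\CC_K(\Z)$, $J\ge0$ and $\alpha\in\R$,
\[
\Big|\sum_n\nu_J(n)e(\alpha s(n))c(n)\Big|\le C\exp\big(-\eta J\|(b-1)\alpha\|_{\R/\Z}^2\big).
\]
\end{proposition}

The remaining propositions serve to prove Proposition~\ref{prop:bern}. Two probability measures $P,P'$ are called \emph{$K$-matched} if they have the same support, this support is an interval of integers, and
\[
\sum_nn^jP(n)=\sum_nn^jP'(n),\qquad0\le j\le K.
\]
Replacing summands by others with the same moments goes back to Lindeberg. The point of the next proposition is that arbitrarily many summands are replaced at once, with no smoothness assumption on $A$.

\begin{proposition}[exchange; proved in Section~\ref{sec:exchange}]\label{prop:exchange}
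Let $P,P'$ be $K$-matched and let $\varepsilon>0$. For every $m$ that is large enough in terms of $K,P,P',\varepsilon$, the following is true. Let $A$ satisfy \eqref{eq:weak}, let $\rho$ be a probability measure, and let $H_1,\dots,H_m$ be finite sets of integers. Put
\[
\sigma:=\rho*\Conv_{i=1}^m\ \Conv_{h\in H_i}S_hP,
\]
and let $\sigma_i$ arise from $\sigma$ on replacing $P$ by $P'$ in all factors with outer index $i$. Then $\|\sigma_i[A]-\sigma[A]\|\le\varepsilon$ for some $i$.
\end{proposition}

Let $U_J$ be the uniform probability measure on $\{0,\dots,b^J-1\}$.

\begin{proposition}[intermediate laws; proved in Section~\ref{sec:laws}]\label{prop:laws}
Let $K\ge1$ and let all entries of $p$ be positive. There exist $w\ge1$ and probability measures $\lambda,\lambda'$ on $\{0,\dots,B-1\}$, where $B=b^w$, such that
\begin{enumerate}
\item $\nu_{2w}$ and $\lambda*S_B\lambda'$ are $K$-matched,
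\item $\lambda'*S_B\lambda$ and $U_{2w}$ are $K$-matched.
\end{enumerate}
\end{proposition}

Finally, define the convolution powers
\[
\beta_K:=\Big(\frac{\delta_0+\delta_1}2\Big)^{*(K+1)},\qquad\gamma_K:=\Big(\frac{\delta_0-\delta_1}2\Big)^{*(K+1)}.
\]

\begin{proposition}[complex Riesz products; proved in Section~\ref{sec:cs}]\label{prop:riesz}
Let $K\ge0$ and $c\in\CC_K(\Z)$. For any integers $h_1,\dots,h_m$ and complex numbers $z_1,\dots,z_m$ with $|z_i|\le3^{-K}$,
\[
\Big|\Big(\Conv_{i=1}^mS_{h_i}(\beta_K+z_i\gamma_K)\Big)[c]\Big|\le1.
\]
\end{proposition}

This inequality has relatives in other areas. Sherstov's directional derivative method \cite{Sh} gives bounds of a similar nature for multiparty communication protocols. Dimension free bounds on the Fourier coefficients of polynomials over $\mathbb F_2$ are proven by repeated squaring in \cite{CHHL}. The link between such bounds and holomorphic extension is familiar from Pisier's work on $K$-convexity \cite{Pi}. Our proof does not use these results.

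\section{Proof of Theorems \ref{thm:main} and \ref{thm:rec} from Propositions \ref{prop:order}--\ref{prop:twist}}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main}}
We may assume $\|f_i\|_\infty\le1$, so that $A$ has finite order. For $0<\vartheta<b-1$, let $p^\vartheta$ be the probability vector on the digits that has mean $\vartheta$ and whose entries form a geometric progression. It is unique and depends continuously on $\vartheta$. Write $\nu_J^\vartheta$ and $\nu^\vartheta$ for the associated measures. For $0\le n<b^J$, the mass $\nu_J^\vartheta(n)$ depends on $n$ only through $s(n)$.

Let $\chi$ be $b-1$ times the indicator function of the class $a$ modulo $b-1$. It is a linear combination of characters, so $\chi A$ has a profile $L$. Since $b$ and $b-1$ are coprime, $L(r)$ is the limit as $j\to\infty$ of the mean of $A$ over the progression
\[
\{n:\ n\equiv r\bmod b^j,\quad n\equiv a\bmod(b-1)\}.
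\]
We will show that \eqref{eq:main} converges to
\begin{equation}\label{eq:limit}
\Lambda:=\int_{\Z_b}L(r)\,d\nu^\theta(r).
\end{equation}

Put $\widetilde A(n):=\chi(n)(A(n)-\Lambda)$. This is a finite linear combination of sequences of finite order. Its profile $L-\Lambda$ is uniformly continuous and has integral zero against $\nu^\theta$. Hence Proposition~\ref{prop:bern} gives
\begin{equation}\label{eq:null}
\lim_{J_0\to\infty}\ \sup_{t\in b^{J_0}\Z}\Big\|\sum_n\nu^\theta_{J_0}(n)\widetilde A(n+t)\Big\|=0.
\end{equation}

Given a large $N$, define $J$ by $b^{J-1}\le N<b^J$, and put $k=k_N$, $\vartheta=k/J$ and $V=V(N,k)$. Then $\vartheta\to\theta$ as $N\to\infty$, so the entries of $p^\vartheta$ are bounded below by some $p_*>0$ independent of $N$. The set $V$ contains every $0\le n<b^{J-1}$ with digit sum $k$, and $|k-(J-1)\vartheta|\le b$. The local limit theorem for sums of independent digits holds uniformly for $\vartheta$ near $\theta$. It shows that $\nu_J^\vartheta(V)$ is at least a constant multiple of $J^{-1/2}$. As $\nu_J^\vartheta$ is constant on $V$, it suffices to prove
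\begin{equation}\label{eq:goal}
\Big\|\sum_{n\in V}\nu_J^\vartheta(n)(A(n)-\Lambda)\Big\|=o(J^{-1/2}).
\end{equation}

On the support of $\widetilde A$, the number $s(n)-k$ is divisible by $b-1$. With $\mathcal I=\{\alpha:|\alpha|\le1/(2b-2)\}$, the vector in \eqref{eq:goal} therefore equals
\begin{equation}\label{eq:fourier}
\int_{\mathcal I}\ \sum_{0\le n<N}\nu_J^\vartheta(n)e\big(\alpha(s(n)-k)\big)\widetilde A(n)\,d\alpha.
\end{equation}
Sort the integers $0\le n<N$ by the highest digit in which they differ from $N$. This splits them into intervals $t+[0,b^i)$ with $t\in b^i\Z$, at most $b-1$ for each $0\le i<J$. For $0\le n<b^i$ we have $s(t+n)=s(t)+s(n)$ and $\nu_J^\vartheta(t+n)=\omega\,\nu_i^\vartheta(n)$. Here $\omega$ is a product of $J-i$ entries of $p^\vartheta$ and does not depend on $n$. So the norm of \eqref{eq:fourier} is at most
\begin{equation}\label{eq:pieces}
(b-1)\sum_{0\le i<J}(1-p_*)^{J-i}\int_{\mathcal I}G_i(\alpha)\,d\alpha,
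\end{equation}
where
\[
G_i(\alpha):=\sup_{t\in b^i\Z}\Big\|\sum_n\nu_i^\vartheta(n)e(\alpha s(n))\widetilde A(n+t)\Big\|.
\]
The terms with $i<J/2$ in \eqref{eq:pieces} are exponentially small in $J$. Let $G$ be the maximum of the $G_i$ over $J/2\le i<J$. It remains to show that $\int_{\mathcal I}G=o(J^{-1/2})$.

By \eqref{eq:weak} and Proposition~\ref{prop:twist}, there are $C,\eta>0$ independent of $N$ such that
\begin{equation}\label{eq:gauss}
G(\alpha)\le C\exp(-\eta J\alpha^2),\qquad\alpha\in\mathcal I.
\end{equation}
Next fix $y\in\R$ and $J_0\ge1$. Summing over the lowest $J_0$ digits first, we obtain for large $N$
\[
G(yJ^{-1/2})\le\sup_{t\in b^{J_0}\Z}\Big\|\sum_n\nu_{J_0}^\vartheta(n)e\big(yJ^{-1/2}s(n)\big)\widetilde A(n+t)\Big\|.
\]
As $N\to\infty$, the finitely many weights on the right converge to $\nu_{J_0}^\theta(n)$. Letting $J_0\to\infty$ afterwards, we see from \eqref{eq:null} that $G(yJ^{-1/2})\to0$. Substitute $\alpha=yJ^{-1/2}$ and apply dominated convergence with \eqref{eq:gauss}. This gives $J^{1/2}\int_{\mathcal I}G\to0$ and proves the theorem.

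\subsection{Proof of Theorem \ref{thm:rec}}
Take all $f_i=\one_E$, and put $c(n)=\langle A(n),\one_E\rangle\ge0$. By \eqref{eq:limit}, the limit in the theorem is the integral of $\langle L(r),\one_E\rangle$ against $\nu^\theta$. This function is continuous and nonnegative, and $\nu^\theta$ has full support. So it is enough to show that it is positive at $r=0$.

We use Leibman's theorem \cite{Le}. It states that $\liminf_N\E_{1\le n\le N}c(n)>0$ for every correlation of this form, that is, for every nilpotent group of measure preserving transformations, all polynomials vanishing at zero, and every set of positive measure.

Suppose that $\langle L(0),\one_E\rangle=0$. Then the mean $\mathfrak m_j$ of $c$ over the multiples of $q_j=(b-1)b^j$ tends to zero. Since $c\ge0$, we have for every $M$
\[
\limsup_{N\to\infty}\E_{1\le n\le N}\sum_{u=1}^Mc(uq_jn)\le M^2\mathfrak m_j.
\]
Hence there are integers $n_M$ such that $c(un_M)\to0$ as $M\to\infty$, for every fixed $u\ge1$.

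Let $R$ bound the degrees of the polynomials, and write
\[
p_{i,j}(un_M)=\sum_{r=1}^Ra^M_{i,j,r}\binom ur
\]
with integer coefficients. Let $\Gamma$ be the free nilpotent group with generators $y_{i,j,r}$, of the same class as the given group. Define
\[
\widetilde g_i(u):=\prod_{j=1}^l\prod_{r=1}^Ry_{i,j,r}^{\binom ur}.
\]
The homomorphism $\pi_M$ with $\pi_M(y_{i,j,r})=T_j^{a^M_{i,j,r}}$ maps $\widetilde g_i(u)$ to $g_i(un_M)$. The law of $(\one_E(\pi_M(\gamma)x))_{\gamma\in\Gamma}$ is a shift invariant probability measure on $\{0,1\}^\Gamma$. Take a weak limit point of these laws. In the limit system, the set of configurations with value one at the identity has measure $\mu(E)$. Its correlation along the $\widetilde g_i$ vanishes at every $u\ge1$. This contradicts Leibman's theorem and proves Theorem~\ref{thm:rec}.

\subsection{The hypotheses on the digit sum}
If $A$ is the indicator function of $b\Z$, then \eqref{eq:limit} is the probability of the digit zero under $p^\theta$, which is strictly decreasing in $\theta$. So the limit depends on $\theta$ already for the rotation of $\Z/b\Z$.

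Now assume $1\le k_N=o(\log N)$. Let $F_J(\alpha)$ be the average of $e(n\alpha)$ over $V(b^J,k)$, where $k=k_{b^J}$. By symmetry of the digit positions, the proportion of this set not divisible by $b^j$ is at most $jk/J$. Hence $F_J\to1$ on $\Z[1/b]$. On the other hand, $\int_0^1|F_J|^2=|V(b^J,k)|^{-1}\le1/J$ for large $J$, so a subsequence tends to zero almost everywhere. Thus each of the conditions ``$|F_J|>2/3$ infinitely often'' and ``$|F_J|<1/3$ infinitely often'' defines a dense $G_\delta$ set. For $\alpha$ in their intersection, \eqref{eq:main} diverges for the rotation by $\alpha$ and $f_1(x)=e(x)$.

\section{Proof of Proposition \ref{prop:bern} using Propositions \ref{prop:profile}, \ref{prop:exchange} and \ref{prop:laws}}\label{sec:bern}

Let $A$ have order $K$, and let $\varepsilon>0$. Take $w,B,\lambda,\lambda'$ from Proposition~\ref{prop:laws}. Choose $m$ so large that Proposition~\ref{prop:exchange} applies, with this $\varepsilon$, to both matched pairs. By Proposition~\ref{prop:profile}, there is $j_0$ such that
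\begin{equation}\label{eq:cont}
\|L_j(r)-L(r')\|\le\varepsilon\qquad\text{if }j\ge j_0\text{ and }r\equiv r'\bmod b^{j_0}.
\end{equation}

Cut the digit positions from $j_0$ onwards into consecutive \emph{blocks} of length $w$. We choose $m^2$ consecutive \emph{windows}, one after the other, each made of consecutive blocks. If a window starts at position $j-w$, we give it $2M+2$ blocks, where $M$ is so large that
\begin{equation}\label{eq:window}
\big\|\E_{0\le u<B^{2M}}A(r+b^ju)-L_j(r)\big\|\le\varepsilon\qquad\text{for all }r\in\Z.
\end{equation}
This is possible by Proposition~\ref{prop:profile}. Divide the windows into $m$ groups of $m$ windows. Let $J$ be so large that all windows lie below position $J$, and let $t\in\Z$. None of the choices so far depends on $J$ or $t$.

We modify the law $\nu_J$, always keeping the blocks independent of each other and of the digits outside the windows. Listed from the lowest block to the highest, the laws in a window will be in one of three states:
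\[
\begin{array}{cccccccc}
\text{state }0:&\nu_w&\nu_w&\nu_w&\cdots&\nu_w&\nu_w&\nu_w,\\
\text{state }1:&\lambda&\lambda'&\lambda&\cdots&\lambda'&\lambda&\lambda',\\
\text{state }2:&\lambda&U_w&U_w&\cdots&U_w&U_w&\lambda'.
\end{array}
\]
Under $\nu_J$, all windows are in state $0$.

In each window, pair the first block with the second, the third with the fourth, and so on. Let $H_i$ consist of the powers $b^q$ for which $q$ is the lowest position of such a pair in the $i$-th group. Apply Proposition~\ref{prop:exchange} to $A(\cdot+t)$ with $P=\nu_{2w}$ and $P'=\lambda*S_B\lambda'$, where $\rho$ is the law of the contribution of all other digits. We find a group whose windows can all be put into state $1$ while changing the average by at most $\varepsilon$. Make this change.

In each window of that group, now pair the second block with the third, the fourth with the fifth, and so on, leaving out the first and the last block. Each such pair has law $\lambda'*S_B\lambda$. Apply Proposition~\ref{prop:exchange} again, with this law as $P$ and with $P'=U_{2w}$. This time $H_i$ records the pairs in the $i$-th window of the group. We find a window that can be put into state $2$ at a further cost of at most $\varepsilon$.

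The resulting measure is the law of $n'+b^ju$, where $j$ and $M$ belong to the selected window, and $u$ is uniform on $\{0,\dots,B^{2M}-1\}$ and independent of $n'$. By \eqref{eq:window}, the expectation of $A(n'+b^ju+t)$ is within $\varepsilon$ of that of $L_j(n'+t)$. The lowest $j_0$ digits have not been touched, so $n'$ can be coupled with a variable $r$ of law $\nu$ in such a way that $n'\equiv r$ modulo $b^{j_0}$. With \eqref{eq:cont} we obtain
\[
\Big\|\sum_n\nu_J(n)A(n+t)-\int_{\Z_b}L(r+t)\,d\nu(r)\Big\|\le4\varepsilon.
\]
This holds for all large $J$ and all $t$, as required.

\section{Proof of Proposition \ref{prop:exchange} using Proposition \ref{prop:riesz}}\label{sec:exchange}

Let $I$ be the common support of $P$ and $P'$, and let $I'$ be the set of integers $n$ with $\{n,\dots,n+K+1\}\subset I$. The Laurent polynomial $\sum_n(P'(n)-P(n))x^n$ vanishes to order at least $K+1$ at $x=1$. Dividing it by $((1-x)/2)^{K+1}$, we find real numbers $q(n)$ with
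\[
P'-P=\sum_{n\in I'}q(n)\,\delta_n*\gamma_K.
\]
For $\zeta\in\C$, put $P_\zeta:=P+\zeta(P'-P)$. Let $\kappa>0$ be the smallest value of $P$ and $P'$ on $I$. The sum $\sum_{n\in I'}\delta_n*\beta_K$ is supported in $I$ and is pointwise at most one. Hence, for $0\le t\le1$,
\[
R_t:=P_t-\kappa\sum_{n\in I'}\delta_n*\beta_K
\]
is a nonnegative measure of mass $1-\kappa|I'|$, and
\begin{equation}\label{eq:convex}
P_\zeta=R_t+\kappa\sum_{n\in I'}\delta_n*\Big(\beta_K+\frac{(\zeta-t)q(n)}\kappa\,\gamma_K\Big).
\end{equation}

Choose $\eta>0$ with $2\eta|q(n)|\le3^{-K}\kappa$ for all $n$, and let $\Omega$ be the open $2\eta$-neighbourhood of $[0,1]$ in $\C$. For $\zeta\in\Omega$, take $t$ to be the nearest point of $[0,1]$. Then \eqref{eq:convex} writes $P_\zeta$ as a convex combination of point masses and of translates of measures $\beta_K+z\gamma_K$ with $|z|\le3^{-K}$.

Consider the vector valued polynomial
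\[
\Phi(\zeta_1,\dots,\zeta_m):=\Big(\rho*\Conv_{i=1}^m\ \Conv_{h\in H_i}S_hP_{\zeta_i}\Big)[A].
\]
On $\Omega^m$, insert the convex combination in every factor and expand. The measure becomes a convex combination of translates of the products in Proposition~\ref{prop:riesz}. That proposition, \eqref{eq:weak}, and translation invariance of $\CC_K$ give $|\langle\Phi,f\rangle|\le1$ for every unit vector $f$. Thus $\|\Phi\|\le1$ on $\Omega^m$.

Let $\Phi_i(\zeta)$ be the value of $\Phi$ when the $i$-th variable is $\zeta$ and all others are zero. Then $\Phi_i(0)=\sigma[A]$ and $\Phi_i(1)=\sigma_i[A]$. The polynomials $\Phi_i-\Phi_i(0)$ use disjoint sets of coefficients of $\Phi$. Parseval's identity on the torus of radius $\eta$ therefore gives
\[
\sum_{i=1}^m\int_0^1\|\Phi_i(\eta e(x))-\Phi_i(0)\|^2\,dx\le1.
\]
Pick $i$ whose term is at most $1/m$. For a suitable unit vector $f$, the holomorphic function $\psi:=\langle\Phi_i-\Phi_i(0),f\rangle$ satisfies $\psi(1)=\|\sigma_i[A]-\sigma[A]\|$ and
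\begin{equation}\label{eq:psi}
\sup_\Omega|\psi|\le2,\qquad\int_0^1|\psi(\eta e(x))|^2\,dx\le\frac1m.
\end{equation}

If $m$ is large in terms of $\Omega$ and $\varepsilon$, then \eqref{eq:psi} forces $|\psi(1)|\le\varepsilon$. Otherwise Montel's theorem would produce a holomorphic function on the connected set $\Omega$ that vanishes on a circle but not at $1$. Since $\Omega$ depends only on $K,P,P'$, the proposition follows.

\section{Proof of Proposition \ref{prop:laws}}\label{sec:laws}

Write $\kappa_j(\sigma)$ for the $j$-th cumulant of a probability measure $\sigma$. The moments of order at most $K$ and the cumulants of order at most $K$ are polynomial functions of each other. Cumulants add under convolution, and $\kappa_j(S_h\sigma)=h^j\kappa_j(\sigma)$. Summing a geometric series, we find for every $w$ and $B=b^w$
\[
\kappa_j(\nu_w)=x_j(B^j-1),\qquad\kappa_j(U_w)=y_j(B^j-1),
\]
where $x_j=\kappa_j(\nu_1)/(b^j-1)$ and $y_j=\kappa_j(U_1)/(b^j-1)$.

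It suffices to find probability measures with support $\{0,\dots,B-1\}$ such that
\begin{equation}\label{eq:target}
\kappa_j(\lambda)=y_jB^j-x_j,\qquad\kappa_j(\lambda')=x_jB^j-y_j,\qquad1\le j\le K.
\end{equation}
Indeed, both convolutions in the proposition then have support $\{0,\dots,B^2-1\}$, and
\begin{align*}
\kappa_j(\lambda)+B^j\kappa_j(\lambda')&=x_j(B^{2j}-1)=\kappa_j(\nu_{2w}),\\
\kappa_j(\lambda')+B^j\kappa_j(\lambda)&=y_j(B^{2j}-1)=\kappa_j(U_{2w}).
\end{align*}

We construct $\lambda'$. Let $\mathfrak m_j(w)$ be the $j$-th moment of $n/B$ under $\nu_w$. As $w\to\infty$, these numbers converge to the moments of $\sum_{i\ge1}\xi_ib^{-i}$, whose law has support $[0,1]$. So the matrices $(\mathfrak m_{i+j}(w))_{0\le i,j\le K}$ converge to a positive definite matrix.

After rescaling by $1/B$, the cumulants prescribed for $\lambda'$ in \eqref{eq:target} differ from those of $\nu_w$ by $(x_j-y_j)B^{-j}$. Hence the prescribed moments of $n/B$ have the form $\mathfrak m_j(w)+\epsilon_j(w)$, with $\epsilon_0(w)=0$ and $\epsilon_j(w)\to0$. For large $w$, the linear system
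\[
\sum_{i=0}^K\mathfrak m_{i+j}(w)\,q_i=\epsilon_j(w),\qquad0\le j\le K,
\]
has a unique solution, and this solution tends to zero. The measure
\[
\lambda'(n):=\Big(1+\sum_{i=0}^Kq_i(n/B)^i\Big)\nu_w(n)
\]
has mass one and the prescribed moments. For large $w$, it is positive on $\{0,\dots,B-1\}$. The same construction with $U_w$ in place of $\nu_w$ gives $\lambda$.

\section{Proof of Propositions \ref{prop:riesz} and \ref{prop:twist}}\label{sec:cs}

Both proofs are inductions on $K$ with the same first step. Let $c\in\CC_K(\Z)$ with $K\ge1$ be represented as in \eqref{eq:rep}. Let $x,y$ range over finite sets, let $n(x)$ and $n'(y)$ be integers, and let $F(x,y)$ be complex. The Cauchy--Schwarz inequality removes $f$ and gives
\begin{equation}\label{eq:cs}
\big|\E_{x,y}\,c(n(x)+n'(y))F(x,y)\big|^2\le\E_{y,y'}\,\E_x\,c_{y,y'}(n(x))F(x,y)\overline{F(x,y')}.
\end{equation}
Here $c_{y,y'}(n):=\langle v(n+n'(y)),v(n+n'(y'))\rangle$ belongs to $\CC_{K-1}$.

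\subsection{Proof of Proposition \ref{prop:riesz}}
The quantity to be estimated is
\begin{equation}\label{eq:bits}
\E\ c\Big(\sum_{i=1}^mh_i\sum_{r=0}^Kx_{i,r}\Big)\prod_{i=1}^m\Big(1+z_i\prod_{r=0}^K(-1)^{x_{i,r}}\Big),
\end{equation}
where the average is over all $x_{i,r}\in\{0,1\}$. For $K=0$, the sequence $c$ is constant and the product has mean one.

Let $K\ge1$. Apply \eqref{eq:cs}, with $x$ the collection of all $x_{i,r}$ with $r<K$, and with $y$ the collection of signs $y_i=(-1)^{x_{i,K}}$. Put $u_i=\prod_{r<K}(-1)^{x_{i,r}}$. The $i$-th factor of $F(x,y)\overline{F(x,y')}$ is
\[
(1+z_iu_iy_i)(1+\overline{z_i}u_iy_i')=(1+|z_i|^2y_iy_i')(1+z_i'u_i),
\]
where
\[
z_i':=\frac{z_iy_i+\overline{z_i}y_i'}{1+|z_i|^2y_iy_i'},\qquad|z_i'|\le\frac{2|z_i|}{1-|z_i|^2}\le3^{-(K-1)}.
\]
For fixed $y,y'$, the average of $c_{y,y'}(n(x))\prod_i(1+z_i'u_i)$ over $x$ is of the form \eqref{eq:bits} with $K-1$ in place of $K$. By induction, its modulus is at most one. The remaining factors are positive. So the squared modulus of \eqref{eq:bits} is at most
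\[
\E_{y,y'}\prod_{i=1}^m(1+|z_i|^2y_iy_i')=1.
\]

\subsection{Proof of Proposition \ref{prop:twist}}
For a function $F$ on a product $Y_0\times\dots\times Y_K$ of finite sets, recall the box norm
\[
\|F\|_\square^{2^{K+1}}:=\E_{y^0,y^1}\prod_{\omega\in\{0,1\}^{K+1}}\mathrm{conj}^{|\omega|}F(y_0^{\omega_0},\dots,y_K^{\omega_K}),
\]
where $\mathrm{conj}$ is complex conjugation. For $c\in\CC_K(\Z)$ and any maps $n_r:Y_r\to\Z$, we have
\begin{equation}\label{eq:box}
\Big|\E_y\,c\Big(\sum_{r=0}^Kn_r(y_r)\Big)F(y)\Big|\le\|F\|_\square.
\end{equation}
This is clear for $K=0$. For $K\ge1$, inequality \eqref{eq:cs} and the induction hypothesis bound the square of the left side by
\[
\E_{y_K,y_K'}\big\|F(\cdot,y_K)\overline{F(\cdot,y_K')}\big\|_\square.
\]
By H\"older's inequality, this is at most $\|F\|_\square^2$.

For a function $\varphi$ on $\{0,\dots,K+1\}$, let $[\varphi]$ be the box norm of $\varphi(x_0+\dots+x_K)$ on $\{0,1\}^{K+1}$. Box norms multiply under tensor products. Writing the convolution as an average over bits as in \eqref{eq:bits}, we obtain from \eqref{eq:box}
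\begin{equation}\label{eq:tensor}
\Big|\Big(\Conv_iS_{h_i}(\varphi_i\beta_K)\Big)[c]\Big|\le\prod_i[\varphi_i].
\end{equation}

Let $\Delta$ be the forward difference operator, and let $v_b(n)$ be the number of trailing zeros of $n\ge1$ in base $b$. Then $\Delta s(n)=1-(b-1)v_b(n+1)$. Since $K\ge1$,
\[
\Delta^{K+1}s(n)=-(b-1)\sum_{u=0}^K(-1)^{K-u}\binom Kuv_b(n+1+u).
\]
Fix $j$ with $b^j>K$, and put $n_1=b^j-1$ and $n_2=b^{j+1}-1$. For both of these values of $n$, we have $v_b(n+1+u)=v_b(u)$ when $1\le u\le K$. Hence the integers $D_r:=\Delta^{K+1}s(n_r)$ satisfy
\begin{equation}\label{eq:diff}
|D_2-D_1|=b-1.
\end{equation}

Put $\varphi_r(u)=e(\alpha s(n_r+u))$ for $r=1,2$. The number $[\varphi_r]^{2^{K+1}}$ is an average of $4^{K+1}$ terms of modulus one. The term with $y^0=(0,\dots,0)$ and $y^1=(1,\dots,1)$ equals $e(\pm\alpha D_r)$. Taking real parts gives
\[
[\varphi_r]^{2^{K+1}}\le1-4^{-K-1}\big(1-\cos(2\pi\alpha D_r)\big).
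\]
By \eqref{eq:diff}, one of the $\|\alpha D_r\|_{\R/\Z}$ is at least $\frac12\|(b-1)\alpha\|_{\R/\Z}$. So there is $\eta_0=\eta_0(K)>0$ with
\begin{equation}\label{eq:gain}
[\varphi_1]+[\varphi_2]\le2-\eta_0\|(b-1)\alpha\|_{\R/\Z}^2.
\end{equation}

Let $w=j+2$ and $\kappa=p_*^w/2$. Both measures $\delta_{n_r}*\beta_K$ are supported in $[0,b^w)$, where $\nu_w\ge2\kappa$. We can therefore write
\[
\tau:=e(\alpha s)\nu_w=\tau_0+\kappa\,\delta_{n_1}*(\varphi_1\beta_K)+\kappa\,\delta_{n_2}*(\varphi_2\beta_K)
\]
with $\|\tau_0\|_{\ell^1}=1-2\kappa$. The digit sum is additive over blocks of digits. With $m=\lfloor J/w\rfloor$, the measure $e(\alpha s)\nu_J$ is thus the convolution of the $S_{b^{wi}}\tau$ for $0\le i<m$ and of one further measure of $\ell^1$ norm one. Expand it into $3^m$ terms. In each term, estimate the factors involving $\varphi_1,\varphi_2$ by \eqref{eq:tensor}, and the other factors by their $\ell^1$ norms, using translation invariance of $\CC_K$. The total is at most
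\[
\big(1-2\kappa+\kappa[\varphi_1]+\kappa[\varphi_2]\big)^m\le\exp\big(-\kappa\eta_0m\|(b-1)\alpha\|_{\R/\Z}^2\big),
\]
by \eqref{eq:gain}. This proves the proposition.

\section{Proof of Propositions \ref{prop:order} and \ref{prop:profile} using Walsh's complexity bound}\label{sec:profile}

\subsection{Proof of Proposition \ref{prop:order}}
Let $G$ be a nilpotent group. A \emph{system} is a tuple $(g_1,\dots,g_d)$ of maps $\Z^D\to G$. We always let $g_0$ be the constant identity map. Two systems are \emph{equivalent} if, with $g_0$ included, they contain the same maps up to constant right factors. For $m\in\Z^D$, the \emph{$m$-reduction} of the system consists of $g_1,\dots,g_{d-1}$ and the maps
\[
n\mapsto g_d(n)g_d(n+m)^{-1}g_i(n+m),\qquad0\le i<d.
\]
Systems of constant maps have complexity zero. A system has complexity at most $K+1$ if it has complexity at most $K$, or if it is equivalent to a system all of whose reductions have complexity at most $K$. We use the following algebraic result of Walsh, in its version for several parameters.

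\begin{lemma}[{\cite[Theorem 4.2 and Section 5]{Wa}, \cite[Theorem 2.9]{ZK}}]\label{lem:walsh}
A system has finite complexity if each of its maps is a finite product of maps $n\mapsto U^{q(n)}$, where $U\in G$ and $q$ is an integer valued polynomial on $\Z^D$.
\end{lemma}

Let $G$ be the group generated by the operators $f\mapsto f\circ T_j$. It is nilpotent, and its elements preserve products, complex conjugates and integrals. We claim that, for a system of complexity at most $K$ and functions with $\|f_i\|_\infty\le1$, the sequence
\begin{equation}\label{eq:corr}
c(n)=\int_X\prod_{i=0}^dg_i(n)f_i\,d\mu
\end{equation}
belongs to $\CC_K(\Z^D)$. This is clear for $K=0$. Equivalent systems give the same sequences \eqref{eq:corr}, since we may absorb constant factors into the functions, merge functions, and insert the function one. So assume that all reductions have complexity at most $K-1$. Put
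\[
v(n):=g_d(n)^{-1}\prod_{0\le i<d}g_i(n)f_i.
\]
Then $c(n)=\langle v(n),\overline{f_d}\rangle$, and
\[
\langle v(n),v(n+m)\rangle=\int_X\prod_{0\le i<d}\big(g_i(n)f_i\big)\big(g_d(n)g_d(n+m)^{-1}g_i(n+m)\overline{f_i}\big)\,d\mu.
\]
This is a sequence \eqref{eq:corr} for the $m$-reduction, so the claim follows by induction.

For $A$ as in \eqref{eq:A}, the sequence $\langle A(n),A(n')\rangle$ has the form \eqref{eq:corr} on $\Z^2$, with $f_0=1$ and with $2d$ maps as in Lemma~\ref{lem:walsh}. Hence $A$ has finite order.

\subsection{Proof of Proposition \ref{prop:profile}}
We use an infinitary form of Walsh's decomposition into reducible functions \cite{Wa}, and keep track of residue classes. For another infinitary version of that argument, see \cite{Au}.

Call a sequence of boxes $Q_i\subset\Z^D$ \emph{growing} if all side lengths tend to infinity. Let $\mathcal E$ be the space of bounded sequences $c$ on $\Z^D$ for which there is a continuous function $\ell$ on $\Z_b^D$ with
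\begin{equation}\label{eq:E}
\lim_{i\to\infty}\E_{u\in Q_i}c(r+b^ju)=\int_{\Z_b^D}\ell(r+b^ju)\,du
\end{equation}
for all $j\ge0$, all $r\in\Z^D$, and all growing sequences of boxes. Here $du$ is the Haar probability measure. The function $\ell$ is unique and satisfies $\|\ell\|_\infty\le\|c\|_\infty$, so $\mathcal E$ is closed under uniform limits. Splitting boxes into residue classes shows that \eqref{eq:E} for one $j$ and all $r$ implies it for all smaller $j$. Hence $\mathcal E$ is stable under multiplication by indicator functions of residue classes modulo powers of $b$.

We show by induction that $\CC_K\subset\mathcal E$. Constants lie in $\mathcal E$. Assume $\CC_K\subset\mathcal E$, and let $v$ be as in the definition \eqref{eq:rep} of $\CC_{K+1}$. The vectors $f$ with $\langle v(\cdot),f\rangle\in\mathcal E$ form a closed subspace. Let $\mathcal W$ be the set of all weak limits of averages $\E_{u\in Q_i}v(r+b^ju)$, for all $j,r$ and all growing sequences of boxes. It suffices to show that the subspace contains both $\mathcal W^\perp$ and $\mathcal W$.

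If $f\perp\mathcal W$, then \eqref{eq:E} holds for $\langle v(\cdot),f\rangle$ with $\ell=0$, by weak sequential compactness of the unit ball.

Now let $f\in\mathcal W$, with associated $j,r,Q_i$. Fix $n_0\in\Z^D$. For $n\equiv n_0$ modulo $b^j$, translating $Q_i$ by $(n-n_0)/b^j$ does not affect the limit. Therefore
\[
\langle v(n),f\rangle=\lim_{i\to\infty}\E_{u\in Q_i}\langle v(n),v(n+r-n_0+b^ju)\rangle.
\]
As functions of $n\in\Z^D$, the averages on the right lie in the compact convex set $\CC_K$. So $\langle v(\cdot),f\rangle$ agrees on the class of $n_0$ with an element of $\CC_K\subset\mathcal E$. Summing over the finitely many classes gives $\langle v(\cdot),f\rangle\in\mathcal E$. This closes the induction.

Let $A$ have finite order, and let $\ell$ be the function on $\Z_b^2$ associated with $\langle A(n),A(n')\rangle$. Fix $j$ and $r$, and put $a_I=\E_{u\in I}A(r+b^ju)$. By \eqref{eq:E}, the products $\langle a_I,a_{I'}\rangle$ converge to a single limit as both lengths tend to infinity, whatever the positions of $I$ and $I'$. Hence $\|a_I-a_{I'}\|\to0$, and $a_I$ converges to a vector $L_j(r)$, uniformly in the position. Changing $r$ by a multiple of $b^j$ only shifts $I$. So $L_j$ is a function on $\Z/b^j\Z$, and the convergence is uniform in $r$.

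For $j\le j'$, the vector $L_j(r)$ is the mean of the $L_{j'}(r')$ with $r'\equiv r$ modulo $b^j$. Together with \eqref{eq:E}, this shows that $\langle L_j(r),L_{j'}(r)\rangle$ is the mean of $\ell$ over
\[
(r+b^j\Z_b)\times(r+b^{j'}\Z_b).
\]
As $j,j'\to\infty$, this mean tends to $\ell(r,r)$, uniformly in $r$. Expanding $\|L_j(r)-L_{j'}(r)\|^2$, we see that the locally constant functions $L_j$ form a uniform Cauchy sequence on $\Z_b$. Their limit is continuous, and the proof is complete.

\end{document}
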